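\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic morphisms and shear-free fluids]{Harmonic morphisms with one-dimensional fibres\\ and shear-free fluids in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize We classify the horizontally conformal submersions with one-dimensional fibres which are harmonic morphisms for a Weyl connection determined by their dilation, and whose domain is an Einstein manifold or a barotropic perfect fluid (Theorem \ref{thm:main}; there is a restriction in the Ricci-flat case). It follows that the shear-free fluid conjecture holds for every equation of state and in every dimension at least four, apart from five-dimensional fluids with constant pressure and self-dual vorticity (Corollary \ref{cor:fluid}). We also find the $p$-harmonic morphisms with one-dimensional fibres on Einstein manifolds (Corollary \ref{cor:pharm}).}
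\end{quote}

\section*{Introduction}

A condition on the Ricci tensor leaves little room for a harmonic morphism with one-dimensional fibres. On an Einstein manifold of dimension at least five, either the horizontal distribution is integrable or the fibres are generated by a Killing field. This is due to Bryant \cite{Bry} for constant curvature and to Pantilie and Wood \cite{PanWoo} in general. In dimension four there is a third type \cite{Pan}. Loubeau and Pantilie \cite{LouPan} placed the four-dimensional theory in Weyl geometry, where every horizontally conformal submersion is a harmonic morphism for some connection. It is then natural to ask how much rigidity remains when this connection is not the one whose Ricci tensor is prescribed.

In Lorentzian signature this question contains a well-known problem. The flow lines of a shear-free perfect fluid are the fibres of a horizontally conformal submersion, and an equation of state provides a Weyl connection for which it is a harmonic morphism. The \emph{shear-free fluid conjecture} \cite{TreEll}, \cite{Col} says that such a fluid, if it satisfies Einstein's equations, cannot both rotate and expand. In dimension four, Ellis \cite{Ell} proved this for dust. Linear equations of state were settled by Slobodeanu \cite{Slo} and by Van den Bergh and Slobodeanu \cite{VdBSlo}, who also survey many other special cases. Proofs of the full four-dimensional conjecture have recently been given in \cite{Rigid} (see also the earlier preprint \cite{GosEll}). For higher dimensions there are partial results in \cite{Hu} and \cite{ManMol}.

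We treat all dimensions $n+1\geq4$, both signatures and all equations of state by one argument, which needs no computer algebra. Our classification, Theorem \ref{thm:main}, has the following consequences.

$\bullet$ A shear-free barotropic perfect fluid cannot both rotate and expand, unless the dimension is five, the pressure is constant and the vorticity is self-dual (Corollary \ref{cor:fluid}). In dimension four this is another proof of the result of \cite{Rigid}.

$\bullet$ The theorem of Bryant, Pantilie and Wood holds for $p$-harmonic morphisms from an Einstein manifold $M$ unless $p$ is $\dim M$, $\dim M+1$ or $\frac12\dim M$. For these three values we find all the additional maps (Corollary \ref{cor:pharm}). The last value equals $2$ precisely in dimension four, where the third type of \cite{Pan} occurs.

For Ricci-flat metrics our result is less complete: it covers only $p$-harmonic morphisms, and it omits two irrational values of $p$ in each dimension. This restriction does not affect the statement about fluids.

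In Section \ref{s:def} we define the maps to be studied, and in Section \ref{s:ricci} we derive their equations. In Section \ref{s:alg} we show that, essentially, the differential of the dilation is algebraic over the basic functions and the equation of state. This lets us expand it at a formal point where the vorticity is infinite, which we do in Sections \ref{s:tame} and \ref{s:trans}. Comparing powers of the dilation in identities with basic coefficients is the method of \cite{Bry}, \cite{Pan}, \cite{PanWoo} and \cite{Slo}. We replace polynomials by Puiseux series and use dominant balances, as in the Kovalevskaya--Painlev\'e test. Three special situations survive, and they are dealt with in Section \ref{s:special}. The main results are collected in Section \ref{s:main}.

\section{Barotropic submersions}\label{s:def}

All manifolds and maps are smooth. Let $(M^{n+1},g)$ be Riemannian or Lorentzian, $n\geq3$, and put $m=n-1$. Let $\varphi:(M,g)\to(N^n,h)$ be a horizontally conformal submersion to a Riemannian manifold, with vertical distribution $\V$ and horizontal distribution $\H$. Thus $g=e^{2\sigma}\varphi^*h$ on $\H$, where $e^{-\sigma}$ is the dilation. In the Lorentzian case the fibres are timelike.

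\begin{defn}
We call $\varphi$ \emph{barotropic} if, locally, the mean curvature vector of its fibres is $-\H\operatorname{grad}\nu$, where $\nu=\nu(\sigma)$ is a function of $\sigma$.
\end{defn}

Let $u$ be a unit vertical field and let $\theta=e^{-\nu}u^\flat$. The condition says that $i_ud\theta=0$, that is, $d\theta$ is basic. Denoting $d/d\sigma$ by a prime, we put
\[
r=\nu-\sigma,\qquad \rho=\pm e^{2r},\qquad q=r',\qquad \psi=r+m\sigma,
\]
with $\rho>0$ in the Lorentzian case and $\rho<0$ in the Riemannian case. Then
\begin{equation}\label{e:g}
g=e^{2\sigma}(h-\rho\,\theta^2),\qquad d\theta=2\Omega,
\end{equation}
where $\Omega$ is a closed two-form on $N$, which we call the \emph{vorticity}.

\begin{exm}\label{exm:baro}
1) By the fundamental equation \cite[\S2]{LouPan}, $\varphi$ is barotropic if and only if it is a harmonic morphism to $(N,h)$ for a Weyl connection on $M$ whose Lee form, with respect to $g$, is a function of $\sigma$ times $d\sigma$. The Lee form is then $-d\psi/m$.

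2) The map $\varphi$ is $p$-harmonic, and so a $p$-harmonic morphism, if and only if it is barotropic with $\nu=(p-n)\sigma$ (see \cite{BaiGud}, \cite{Lou}).

3) Let $g$ be Lorentzian, with Einstein tensor $(\mu+\pr)u^\flat\otimes u^\flat+\pr g$, where $\pr=\pr(\mu)$ and $\mu+\pr\neq0$. Define functions of $\mu$ by $d\sigma=-d\mu/(n(\mu+\pr))$ and $d\nu=-d\pr/(\mu+\pr)$. The contracted Bianchi identity gives $\dv u=n\,u(\sigma)$ and $\nabla_uu=\H\operatorname{grad}\nu$. If $u$ is shear-free, then $e^{-2\sigma}g|_{\H}$ is basic, so the local projection along $u$ is barotropic. The fluid expands where $u(\sigma)\neq0$ and rotates where $\Omega\neq0$.
\end{exm}

\begin{defn}
A barotropic submersion is \emph{perfect} if the Einstein tensor of $g$, as an endomorphism, equals $-\mu$ on $\V$ and $\pr$ on $\H$, where $\mu$ and $\pr$ are, locally, functions of $\sigma$.
\end{defn}

This holds in Example \ref{exm:baro}(3), and whenever $g$ is Einstein.

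\section{The Ricci tensor and the integrability conditions}\label{s:ricci}

Indices refer to the horizontal lift of an orthonormal frame of $h=\ip{\cdot}{\cdot}$, and we use $h$ to identify vectors with covectors. Let $\nabla$ and $R$ be the Levi-Civita connection and the Ricci tensor of $h$. Let $D$ be the covariant derivative along $\H$ induced by $\nabla$, and let $\Delta=D_iD_i$. A dot denotes the derivative along the vertical field $\partial_t$ with $\theta(\partial_t)=1$. It commutes with $D$, and
\begin{equation}\label{e:comm}
D_iD_jf-D_jD_if=-2\Omega_{ij}\dot f .
\end{equation}
We put
\[
(JV)_i=\Omega_{ij}V_j,\quad T=-J^2,\quad C_i=\nabla_j\Omega_{ij},\quad X=D\sigma,\quad Z=\dot\sigma .
\]

\begin{lem}\label{lem:ricci}
The Ricci tensor of \eqref{e:g} is given by
\begin{align*}
\Ric_{ij}&=R_{ij}+2\rho T_{ij}-D_{(i}D_{j)}\psi-D_ir\,D_jr+mX_iX_j\\
&\quad-\bigl(\Delta\sigma+\ip{D\psi}{X}-\rho^{-1}(\dot Z-\dot rZ+mZ^2)\bigr)h_{ij},\\
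\Ric_{ti}&=-m(D_iZ-ZD_i\nu)-\rho\bigl(C+J(3Dr+mX)\bigr)_i,\\
\Ric_{tt}&=\rho\bigl(\Delta\nu+\ip{D\psi}{D\nu}+\rho\trace T\bigr)-n(\dot Z-\dot rZ).
\end{align*}
\end{lem}
\begin{proof}
For $\hat g=h-\rho\theta^2$, O'Neill's formulae \cite[9.36]{Bes} give the three components as
\begin{gather*}
R_{ij}+2\rho T_{ij}-D_{(i}D_{j)}r-D_ir\,D_jr,\qquad-\rho(C+3JDr)_i,\\
\rho(\Delta r+\ip{Dr}{Dr}+\rho\trace T).
\end{gather*}
The corresponding components of the $\hat g$-Hessian of $\sigma$ are
\[
D_{(i}X_{j)},\qquad (DZ-ZDr+\rho JX)_i,\qquad \dot Z-\dot rZ-\rho\ip{Dr}{X}.
\]
Now use $\Ric=\widehat{\Ric}-m(\hat\nabla d\sigma-d\sigma^2)-(\hat\Delta\sigma+m\,\hat g(d\sigma,d\sigma))\hat g$.
\end{proof}

From now until the end of Section \ref{s:special}, \emph{$\varphi$ is perfect and $Z$, $\Omega$ are nowhere zero}. By \eqref{e:comm}, $X$ does not vanish to second order at any point. The contracted Bianchi identity therefore gives $\mu'=-n(\mu+\pr)$ and $\pr'=-\nu'(\mu+\pr)$. Hence, for a constant $c$,
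\begin{equation}\label{e:mu}
\begin{split}
\Ric_{11}+\rho^{-1}\Ric_{tt}&=(\mu+\pr)e^{2\sigma}=c\,e^{-\psi},\\
\textstyle\sum_i\Ric_{ii}+\rho^{-1}\Ric_{tt}&=2\mu e^{2\sigma}.
\end{split}
\end{equation}

The letter $Y$ will always denote a complex null vector of $h$, and we write $X_Y=\ip XY$, $T_{YY}=T(Y,Y)$, and so on. As $n\geq3$, a product of two nonzero linear forms never vanishes identically on the null cone. Put
\[
y=3q+m,\qquad\gamma=-\rho y/m,\qquad Q=3q^2+2mq-m .
\]
Lemma \ref{lem:ricci} gives the two basic equations
\begin{gather}
(q+m)D_YX_Y+(q'+q^2-m)X_Y^2=R_{YY}+2\rho T_{YY},\label{e:T}\\
DZ=\dot X=(q+1)ZX+\gamma JX-\rho C/m.\label{e:M}
\end{gather}
If $q+m\neq0$, we also put
\begin{gather*}
a=1/(q+m),\qquad k=-a\bigl(q'+q(2q+n)\bigr),\\
\kappa=q+1+k,\qquad S=a(R+2\rho T).
\end{gather*}
Then \eqref{e:comm} and \eqref{e:T} say that, for some function $\lambda$,
\begin{equation}\label{e:hess}
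D_iX_j=\kappa X_iX_j+S_{ij}+\lambda h_{ij}-Z\Omega_{ij}.
\end{equation}
From $\rho'=2q\rho$ we obtain
\begin{equation}\label{e:coef}
\begin{gathered}
a'-\kappa a=a^2(q^2-m),\qquad S'-\kappa S=a^2\bigl((q^2-m)R+2Q\rho T\bigr),\\
\gamma'+k\gamma=\frac{\rho}{m}\bigl(2mk+(n+2)q\bigr).
\end{gathered}
\end{equation}

For $W\perp Y$ we write
\begin{align*}
(X\wedge S)(W,Y)&=X_WS_{YY}-X_YS_{WY},\\
(d^\nabla S)(W,Y)&=(\nabla_WS)_{YY}-(\nabla_YS)_{WY},
\end{align*}
where $\nabla$ treats functions of $\sigma$ as constants. Both expressions ignore the trace of $S$. For $n=3$, the following conditions are among those in \cite[\S3]{VdBSlo}.

\begin{lem}
Suppose that $q+m\neq0$. For $W\perp Y$ we have
\begin{equation}\label{e:I}
\begin{split}
&3\Omega(W,Y)(\dot X-\kappa ZX)_Y+Z(\nabla_Y\Omega)(W,Y)\\
&\qquad+\bigl(X\wedge(S'-\kappa S)+d^\nabla S\bigr)(W,Y)=\ip{R^h(W,Y)X}{Y},
\end{split}
\end{equation}
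where $R^h$ is the curvature tensor of $h$. Let $d_D$ be the exterior derivative defined by $D$. Then, modulo multiples of $\Omega$,
\begin{align}
\frac\rho m\bigl((q-1)X\wedge C+dC\bigr)
&\equiv(\gamma'-(q+1)\gamma)X\wedge JX+\gamma\,d_D(JX)\label{e:II}\\
&\equiv(\gamma'+k\gamma)X\wedge JX-\gamma(\nabla_X\Omega+JS+SJ).\label{e:III}
\end{align}
\end{lem}
\begin{proof}
The Ricci identity is
\[
D_WD_YX_Y-D_YD_WX_Y=\ip{R^h(W,Y)X}{Y}-2\Omega(W,Y)\dot X_Y .
\]
Substitute \eqref{e:hess} on the left. Its four terms contribute, respectively,
\begin{gather*}
-\kappa\,X\wedge S-3\kappa Z\,\Omega(W,Y)X_Y,\qquad X\wedge S'+d^\nabla S,\qquad0,\\
\Omega(W,Y)\dot X_Y+Z(\nabla_Y\Omega)(W,Y).
\end{gather*}
This proves \eqref{e:I}. Applying $d_D$ to \eqref{e:M} and using \eqref{e:comm} gives \eqref{e:II}. Finally, \eqref{e:hess} and $d\Omega=0$ give
\[
d_D(JX)=\kappa X\wedge JX-\nabla_X\Omega-JS-SJ-2\lambda\Omega,
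\]
and \eqref{e:III} follows.
\end{proof}

\begin{defn}
We call $\Omega$ \emph{Hermitian} if $T=\varpi^2h$, and \emph{almost contact} if $T=\varpi^2(h-e\otimes e)$ with $e$ a unit vector. In both cases we put $L=\nabla\log\varpi$. In the second case, $\perp$ denotes the component orthogonal to $e$, and we write
\[
b=\nabla_ee,\qquad X=\zeta e+\xi,\quad\xi=X^\perp .
\]
We say that $\varphi$ is \emph{aligned} if $\Omega$ is almost contact and $\xi=0$.
\end{defn}

In both cases $JT+TJ$ is a multiple of $\Omega$, so $S$ may be replaced by $aR$ in \eqref{e:III}.

\begin{lem}\label{lem:base}
{\rm (i)} If $\Omega$ is not Hermitian and $V\wedge T=0$ for a complex vector $V\neq0$, then $\Omega$ is almost contact and $V$ is a multiple of $e$. This applies, in particular, if $T_{YY}$ is a nonzero multiple of $V_Y^2$.

{\rm (ii)} If $\Omega$ is Hermitian then $JC=\frac{n-4}2\varpi^2L$. If $\Omega$ is almost contact then $JC=\varpi^2(b+\frac{m-4}2L^\perp)$ and $\dv e=-\frac m2L_e$.

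{\rm (iii)} If $dA=2\Omega$ then $\ip CA=\trace T-\dv JA$. If, further, $\Omega$ is almost contact and $A=\upsilon e$, then $b=\nabla^\perp\log\upsilon$.
\end{lem}
\begin{proof}
(i) Take an orthonormal eigenbasis $(e_i)$ of $T$, with eigenvalues $t_i$. For distinct $i,j,l$, the choice $W=e_i$, $Y=e_j+\mathrm ie_l$ gives $V_i(t_j-t_l)=0$. So $V$ spans the eigenspace of a simple eigenvalue and the other eigenvalues coincide. A simple eigenvalue of $-J^2$ is zero.

(ii) As $\Omega$ is closed, $\dv T=\frac14\nabla\trace T-JC$.

(iii) Expand $\nabla_j(\Omega_{ij}A_i)$, and use $i_edA=0$ for the last assertion.
\end{proof}

\section{Algebraicity}\label{s:alg}

In this section and the next two we work with Taylor series at a point of $M$, and we make the following assumption:
\begin{equation}\label{e:hyp}
\text{either $\Ric\neq0$, or $q$ is constant and $Q\neq0$.}
\end{equation}

As $Z\neq0$, we may use $\sigma$ and coordinates on $N$ as coordinates on $M$. Let $\nabla$ and $d$ act at fixed $\sigma$, and let a prime denote $\partial_\sigma$. Then $D=\nabla+X\otimes\partial_\sigma$ and $\partial_t=Z\partial_\sigma$. Also $\theta=Z^{-1}d\sigma+A$, where $A=-X/Z$. The equation $d\theta=2\Omega$ becomes
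\begin{equation}\label{e:A}
dA=2\Omega,\qquad A'=\nabla(Z^{-1}).
\end{equation}
Put $G=\nabla\log Z$ and $\chi=Z'/Z-q-1$. Then \eqref{e:A}, \eqref{e:M} and \eqref{e:hess} give
\begin{gather}
X'-(q+1)X=\chi X+G=Z^{-1}(\gamma JX-\rho C/m),\label{e:M2}\\
(\chi-k)X_Y^2+X_YG_Y+\nabla_YX_Y=S_{YY}.\label{e:T2}
\end{gather}

We replace every function by its Taylor series, regarded as an element of an algebraic closure $\mathbb F$ of the fraction field of the ring of complex formal power series. Statements such as ``$q\neq0$'' or ``$\varphi$ is aligned'' now refer to $\mathbb F$. Let $B\subset\mathbb F$ be the fraction field of the series on $N$; its elements are called \emph{basic}. Series in $\sigma$ which are algebraically independent over $\C$ remain so over $B$. Put
\[
K=B(\rho,q,q',q'',\dots),
\]
and denote algebraic closures by a bar. The quotients of real series form a formally real field. Hence a nonzero real vector is not null, $J$ has no nonzero real eigenvalue, and $\ker J\cap\operatorname{im}J=0$. Lemma \ref{lem:base} remains valid, with $V$ defined over any extension of $\bar B$.

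For a nonarchimedean absolute value, $|V|$ denotes the largest absolute value of a component of a tensor $V$. We write $f=O(f_1)$ if $|f|\leq|f_1|$, $f=o(f_1)$ if $|f|<|f_1|$, and $f\sim f_1$ if $f-f_1=o(f_1)$. Most often we use Puiseux series in $1/\rho$, with $\deg\rho=2$ and $|f|=2^{\deg f}$. The \emph{limit} of a series of degree at most zero is its constant term.

\begin{defn}
Suppose that $q\neq0$, and put $s=1/q$ and $\partial_r=s\,\partial_\sigma$.

We call $\varphi$ \emph{tame} if the following two conditions hold. First, some subfield of $\mathbb F$, which contains $\bar K$, $Z$ and the components of $X$ and is stable under $\nabla$ and $\partial_r$, embeds over $\bar B(\rho)$ in the field of Puiseux series in $1/\rho$ over $\bar B$, in such a way that $\nabla$ and $\partial_r=2\rho\,\partial_\rho$ act termwise. Second, $s$ has a limit $s_0$, and $ms_0^2-2ms_0\neq3$.

We call $\varphi$ \emph{transcendental} if $\rho$ and $q$ are algebraically independent and $X$, $Z$ are algebraic over $K$.
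\end{defn}

Every rational $s_0$ satisfies the inequality, because $m^2+3m$ lies strictly between $(m+1)^2$ and $(m+2)^2$.

\begin{prop}\label{prop:alg}
If $q\neq0$ then $\varphi$ is aligned, tame or transcendental.
\end{prop}
\begin{proof}
Suppose first that $X$ and $Z$ are algebraic over $K$ and that $\varphi$ is not transcendental. Then $\bar K=\overline{B(\rho)}$ embeds in the Puiseux series. The derivations act termwise, since they extend uniquely to algebraic extensions. If $\Ric\neq0$, then either $c\neq0$ or $\mu$ is a nonzero constant. By \eqref{e:mu} and Lemma \ref{lem:ricci} we then have $e^\sigma\in\bar K$, so $s=e^{-\sigma}\partial_re^\sigma$ has the rational limit $\deg e^\sigma$. If $\Ric=0$, the condition on $s_0$ is \eqref{e:hyp}. Thus $\varphi$ is tame.

We now distinguish three cases.

\emph{Case 1: $q=-m$.} Then \eqref{e:T} shows that $X$ is algebraic over $K$. So is $Z$, by \eqref{e:comm}.

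\emph{Case 2: $q\neq-m$ and $k\neq0$.} Suppose that $Z\notin\bar K$. In \eqref{e:I} we have $\dot X-\kappa ZX=-kZX+\gamma JX-\rho C/m$, and the linear map sending $X$ to the function $\Omega(W,Y)X_Y$ is injective. Applying a left inverse, we get $(Z+\mathsf M)X=Zv_1+v_0$, with the matrix $\mathsf M$ and the vectors $v_0,v_1$ defined over $K$. Hence $X$ is rational in $Z$, of degree at most zero. By \eqref{e:M}, $D$ does not raise the degree in $Z$. This is absurd, as the skew part of $DX$ is $-Z\Omega$. Thus $Z\in\bar K$.

If $\chi\neq0$ then $Z\chi-\gamma J$ is invertible, so $X$ is algebraic by \eqref{e:M2}. If $\chi=0$ then $e^{-\nu}Z$ and $G$ are basic, and \eqref{e:M2} integrates to
\begin{equation}\label{e:tau}
X=e^\nu(v+\tau G),\qquad\tau'=e^{-\nu},
\end{equation}
with $v$ basic and $\tau$ a series in $\sigma$. Here $e^\nu\in\bar K$. If $\tau\notin\bar K$, the coefficient of $\tau^2$ in \eqref{e:T2} gives $kG_Y^2=0$, so $G=0$. In either case $X$ is algebraic over $K$.

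\emph{Case 3: $q\neq-m$ and $k=0$.} Now $\rho(2q+n)$ is constant, so $\rho=\rho_0+\rho_1\ell^{-n}$, where $\ell=e^\sigma$ and $\rho_0$, $\rho_1\neq0$ are constants. The functions $e^\nu$, $\tau$ and $\mu$ continue analytically towards $\ell=0$, where $\rho\to\infty$ and $q\to-n/2$. The exponents of $\ell$ in $\tau'$ and in $\mu'=-nc\,\ell^{-n}e^{-\nu}$ lie in $\frac n2-1+n\mathbb Z$, so none of them is zero. Hence these functions have Puiseux expansions in $1/\rho$. Consequently $\varphi$ is tame if $X$ and $Z$ are algebraic over $K^+=K(\ell,e^\nu,\tau,\mu)$.

We claim that $JX$ is algebraic over $K^+$. Compute $D_Y\dot X_Y$ from \eqref{e:hess} and from \eqref{e:M}. As $\kappa=q+1$, the cubic terms cancel, and what remains is
\begin{equation}\label{e:IV}
\gamma'X_Y(JX)_Y=\text{an affine function of $(X,Z)$ over $K$},
\end{equation}
where $\gamma'\neq0$ by \eqref{e:coef}. If the claim is false, there is an absolute value, trivial on $K^+$, with $|JX|>1$. Then $|Z|\geq|X|\,|JX|>|X|$ by \eqref{e:IV}. The second equation of \eqref{e:mu} reads $2\Delta\sigma=nZ^2/\rho+O(X^2)$, so $|\lambda|=|Z|^2$. Applying $D_W$ to \eqref{e:IV}, for an arbitrary constant vector $W$, we get
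\[
\lambda\bigl(W_Y(JX)_Y+X_Y(JW)_Y\bigr)=O(\lambda)+O(X^3)+O(XZ)=o(\lambda X).
\]
So the leading direction $V$ of $X$ satisfies $W_Y(JV)_Y+V_Y(JW)_Y=0$ for all $W$. Taking $W=V$ gives $JV=0$, and then $J=0$. This contradiction proves the claim.

If $Z$ is algebraic over $K^+$ then so is $X$, by \eqref{e:M2} or \eqref{e:tau}. Suppose that it is not. Then both sides of
\[
Z\bigl((JX)'-(q+1)JX\bigr)=\gamma J^2X-\rho JC/m
\]
vanish, so $e^{-\nu}JX$ and $yJX$ are basic. As $(ye^\nu)'=-Qe^\nu\neq0$, it follows that $JX=0$. By Lemma \ref{lem:base}(iii), $Z\trace T=-\ip CX$. Thus \eqref{e:I} is an inhomogeneous linear system for $X$ over $K=B(\rho)$. As $\rho\to\infty$, its linear part, divided by $\rho$, tends to a nonzero multiple of $X\mapsto X\wedge T$. This map is not injective, for otherwise $X$ and $Z$ would be defined over $K$. By Lemma \ref{lem:base}(i), $\Omega$ is almost contact, and so $\varphi$ is aligned.
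\end{proof}

\section{The tame case}\label{s:tame}

In this section we use repeatedly that $\partial_rf=(\deg f)f+o(f)$.

\begin{prop}\label{prop:tame}
If $\varphi$ is tame then either it is aligned, or $n=4$, $\Omega$ is Hermitian and $s_0=-1$.
\end{prop}
\begin{proof}
Put $P=Dr=-\dot rA$ and $j=\deg P$. Equations \eqref{e:T} and \eqref{e:M} become
\begin{gather}
D_Y\bigl((1+ms)P\bigr)_Y+(1-ms^2)P_Y^2=R_{YY}+2\rho T_{YY},\label{e:Ts}\\
m\bigl(D(s\dot r)-s(1+s)\dot rP\bigr)=-\rho\bigl(C+(3+ms)JP\bigr).\label{e:Ms}
\end{gather}
By \eqref{e:A}, $\deg A\geq0$ and $\partial_rA=\nabla(1/\dot r)$, so $\deg\partial_rA\leq\deg A-j$. If $j>0$, it follows that $\deg A=0$ and $\deg\dot r=j$, and that the limit $V$ of $A$ satisfies $dV=2\Omega$. The left sides of \eqref{e:Ts} and \eqref{e:Ms} are then
\[
\delta P_Y^2+o(P^2)\quad\text{and}\quad ms_0(j-1-s_0)\,\dot rP+o(P^2),
\]
where $\delta=j(1+ms_0)+1-ms_0^2$.

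\emph{Case 1: $j>0$, $\delta=0$ and $3+ms_0\neq0$.} Here $s_0=0$ would give $j=-1$, and $s_0=j-1$ would give $j=1-2/n$. So, if $j>1$, the left side of \eqref{e:Ms} has degree exactly $2j$.

If $JV\neq0$, the right side has degree $2+j$. Hence $j=2$, and $\delta=0$ reads $ms_0^2-2ms_0=3$, which is excluded. If $JV=0$, then $\Omega$ is not Hermitian and \eqref{e:Ts} forces $j>1$. The component of \eqref{e:Ms} in $\ker J$ then has degree $2j$ on the left and at most $2$ on the right. So this case does not occur.

\emph{Case 2: either $j\leq0$, or $j>0$ and $\delta=3+ms_0=0$.} Under the second alternative, $j=(m-9)/(2m)$. Thus $j<1$ under both, and $\Omega$ is Hermitian by \eqref{e:Ts}. By Lemma \ref{lem:base}(ii), the right side of \eqref{e:Ms} is $-\rho J\Xi$, where
\[
\Xi=(3+ms)P-\tfrac{n-4}2L=D\bigl(3r+m\sigma-\tfrac{n-4}2\log\varpi\bigr).
\]
If $j\leq0$, then $D$ does not raise degrees and $\deg\Xi\leq\deg\dot r-2<0$. The skew part of $D\Xi$ is $-(3+ms)\dot r\,\Omega$. Hence $3+ms_0=0$, and then $C=0$. If $j>0$, then again $\deg\Xi<0$. Were $C\neq0$, the form $V$ would be a multiple of $L$, so $V\wedge\Omega=0$; this is impossible as $\Omega$ has rank $n\geq4$.

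Thus $s_0=-3/m$ and $C=0$. By \eqref{e:M2}, $\partial_r\log\ip XX=2(1+s)$, so $\ip XX$ has degree $2(1+s_0)$. Therefore $(m-3)/m\leq j$. This rules out $j=(m-9)/(2m)$. For $j\leq0$ it gives $n=4$, since $n$ is even, and then $s_0=-1$.

\emph{Case 3: $j>0$ and $\delta\neq0$.} By \eqref{e:Ts} and Lemma \ref{lem:base}, we have $j=1$, $\Omega$ is almost contact, $V=\upsilon e$ and $\upsilon C_e=m\varpi^2$. Equation \eqref{e:Ts} and the $e$-component of \eqref{e:Ms} give
\[
\delta P_e^2\sim-2\rho\varpi^2,\qquad s_0^2P_e^2\sim-\rho\varpi^2 .
\]
Hence $\delta=2s_0^2$, that is, $q_0=1/s_0$ equals $1$ or $-(m+2)/2$. In particular, $\deg\gamma=2$, $\zeta^2\sim-\rho\varpi^2$ and $Z\sim-\zeta/\upsilon$. By \eqref{e:M2},
\begin{equation}\label{e:xi}
Z\bigl(\xi'-(q+1)\xi\bigr)=\gamma J\xi-\rho C^\perp/m .
\end{equation}
Suppose that $\xi\neq0$. The left side of \eqref{e:xi} is $o(\gamma\xi)$. Hence $C^\perp\neq0$, and $\xi$ has a real limit $\xi_0\neq0$. We have
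\begin{equation}\label{e:three}
\begin{gathered}
(3q_0+m)\xi_0=b+\tfrac{m-4}2L^\perp,\\
b=L^\perp+q_0\xi_0,\qquad(q_0+m)b=(m-q_0^2)\xi_0 .
\end{gathered}
\end{equation}
The first relation follows from \eqref{e:xi} and Lemma \ref{lem:base}(ii). For the others, note that for $W\perp e$
\[
D_eX_W=\zeta b_W+o(\zeta),\qquad D_WX_e=\zeta(L+q_0\xi_0)_W+o(\zeta).
\]
These are equal by \eqref{e:comm}, and the $(e,W)$-component of \eqref{e:T} gives the third relation.

If $q_0=1$, then \eqref{e:three} gives $m+3=3/(m+1)$, which is false. If $q_0=-(m+2)/2$ and $m=2$, the third relation gives $\xi_0=0$. There remains $q_0=-(m+2)/2$ with $m\geq4$, where we need one more order. In this case
\[
L^\perp=-\frac4{m-2}\,\xi_0,\qquad b=\frac{m^2+4}8L^\perp,\qquad q_0-\lim\kappa=\frac4{m-2}.
\]
A closed multiple of $e$ vanishes, because $dV\neq0$ on $e^\perp$. So $\nabla\log\upsilon=\frac18(m^2+4)L$, by Lemma \ref{lem:base}(iii). The derivation $\partial=\nabla_{J\xi_0}$ therefore annihilates $\varpi$, $\upsilon$ and all series in $\sigma$. Put
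\[
\alpha=\partial\log\zeta,\quad\beta=\partial\log Z,\quad\omega=\zeta^{-1}\partial L_e,\quad\eta=\ip\xi{J\xi_0}.
\]
All four have negative degree. The scalar product of \eqref{e:xi} with $\xi_0$ gives $\gamma\eta\sim(q_0+1)Z\ip{\xi_0}{\xi_0}$, so $\deg\eta=-1$. By \eqref{e:M2}, $\beta=\eta'-\eta Z'/Z\sim-2q_0\eta$. Thus $\deg\beta=-1$.

On the other hand, the $e$-component of \eqref{e:M2} gives the first two of the following equations. The third is the $(e,e)$-component of \eqref{e:hess} minus its mean over $e^\perp$, simplified by Lemma \ref{lem:base}(ii):
\begin{gather*}
\zeta'/\zeta-Z'/Z=G_e/\zeta,\qquad Z\zeta\,(\zeta'/\zeta-q-1)=-\rho\varpi^2/\upsilon,\\
\zeta^2(\zeta'/\zeta-\kappa)+\tfrac32\zeta L_e=-2a\rho\varpi^2+o(\zeta).
\end{gather*}
Here $G$ has limit $-\frac18(m^2-4)L$. Apply $\partial$ to these equations. The first shows that $\deg\alpha\leq-1$. Modulo terms of degree less than $-1$, the three give
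\[
\alpha-\beta\equiv-\frac{m-2}4\,\omega,\qquad\beta\equiv\frac m2\,\alpha,\qquad
\Bigl(\frac8{m-2}+\frac{m+2}2\Bigr)\alpha+\frac32\,\omega\equiv0 .
\]
The first two imply $\omega\equiv2\alpha$. The third then gives $\alpha\equiv0$, whence $\beta\equiv0$, a contradiction. Therefore $\xi=0$.
\end{proof}

\section{The transcendental case}\label{s:trans}

In this section $\varphi$ is transcendental. Choose a transcendence basis of $\C(\rho,q,q',\dots)$ which contains $\rho$, $q$ and, if it is independent of these, $q'$. Embed $\bar K$ in the field of Puiseux series in $1/\rho$ whose coefficients are algebraic over the field generated by $B$ and the rest of the basis. Then $\nabla$ acts termwise, and $a$, $y$, $Q$ have degree zero. Put $x=|X|$. By \eqref{e:A} and \eqref{e:T2},
\begin{equation}\label{e:T3}
|G|\leq1,\qquad|Z|\leq x,\qquad(\chi-k)X_Y^2=2a\rho T_{YY}+O(1)+O(X).
\end{equation}
If $|k|\neq1$, then $q'$ is not in the basis. In that case the basis is $\{\rho,q\}$ and
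\begin{equation}\label{e:der}
\partial_\sigma=2q\rho\,\partial_\rho+q'\partial_q,
\end{equation}
where $\partial_\rho$ and $\partial_q$ act termwise.

\begin{prop}\label{prop:trans}
If $\Omega$ is not Hermitian then $\varphi$ is aligned.
\end{prop}
\begin{proof}
Let $V$ be the leading coefficient of $X$. If $x<|\rho|$, then $T_{YY}$ is a multiple of $V_Y^2$ by \eqref{e:T3}. If $x\geq|\rho|$, then \eqref{e:T3} gives
\[
\dot X-\kappa ZX=Z\bigl((\chi-k)X+G\bigr)=O(X),
\]
so $\rho\,X\wedge T=O(X)$ by \eqref{e:I} and \eqref{e:coef}. In both cases $V\wedge T=0$. Hence $\Omega$ is almost contact and $\xi=o(\zeta)$.

Let $\epsilon=0$ if $C_e=0$, and $\epsilon=1$ otherwise. If $\epsilon=1$, Lemma \ref{lem:base}(iii) shows that $A$ has limit $\upsilon e$, where $\upsilon=m\varpi^2/C_e$. So the $e$-component of \eqref{e:M2}, together with \eqref{e:T3}, gives
\begin{equation}\label{e:K}
\begin{split}
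\chi\zeta^2&=\epsilon\,\varpi^2\rho+o(\rho)+O(\zeta),\\
k\zeta^2&=(\epsilon+2a)\varpi^2\rho+o(\rho)+O(\zeta).
\end{split}
\end{equation}

\emph{Case 1: $|k|<1$.} By \eqref{e:K}, $x^2>|\rho|$ and $|\chi|<1$. Thus $\zeta'/\zeta=q+1+o(1)$. Also $q'=-q(2q+n)+o(1)$, so $\partial_\sigma$ does not raise degrees, by \eqref{e:der}. The $(e,e^\perp)$-components of \eqref{e:III} and \eqref{e:hess} are
\begin{gather}
\bigl(2mk+(n+2)q\bigr)\zeta J\xi+yJ(\zeta b-aRe)-(q-1)\zeta C^\perp-i_edC=O(\xi),\label{e:k1}\\
\zeta(\xi'-\kappa\xi)+\zeta b-a(Re)^\perp=O(\xi).\label{e:k2}
\end{gather}
By \eqref{e:k1}, $\xi$ has a limit of the form $v_1+v_2/q$, with $v_1,v_2$ basic. Then \eqref{e:k2} gives
\[
(1+m/q)v_2-(q+1)v_1+b=0 .
\]
As $q$ is transcendental over $B$, we get $v_1=v_2=b=0$. Hence $C^\perp=0$, by \eqref{e:k1}.

For $\eta=\zeta\xi$, the two equations now read
\begin{gather*}
(n+2)q\,\eta=ya(Re)^\perp+J^{-1}i_edC+o(\eta),\\
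\eta'-2(q+1)\eta=a(Re)^\perp+o(\eta),
\end{gather*}
where the terms $o(\eta)$ vanish if $\eta=0$. So the limit of $\eta$ is a rational function of $q$. If $(Re)^\perp\neq0$, it has a simple pole at $q=-m$. The limit of $\eta'$ then has a double pole there, contrary to the second equation. Hence the limit of $\eta$ is $v/q$, with $v$ basic, and the second equation gives $(n-2)v=0$. Thus $i_edC=0$, and the first equation forces $\eta=0$.

\emph{Case 2: $|k|\geq1$.} Now $|k|x^2=|\rho|$ by \eqref{e:K}. Hence $Z\chi\xi$, $Zk\xi$ and $ZG$ are $o(\rho)$. From \eqref{e:M2} and Lemma \ref{lem:base}(ii) we get
\[
y\,\xi=b+\tfrac{m-4}2L^\perp+o(1).
\]
Next, take basic vectors $W\perp e$ and $E\perp e,W$, with $E$ of unit length. Add the two equations \eqref{e:I} for $Y=e\pm\mathrm iE$. The $e$-component of $\dot X-\kappa ZX$ cancels, and only the terms containing $\rho T$ are not $o(\rho)$. They give
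\[
aQ\,\xi=b-2L^\perp+o(1).
\]
As $aQ/y$ is a nonconstant function of $q$, the basic vectors on the right of these two equations vanish. Hence $b=L^\perp=0$ and $C^\perp=0$. If $\epsilon=1$, then $\nabla^\perp\upsilon=0$ by Lemma \ref{lem:base}(iii), so $\nabla^\perp C_e=0$. Thus $i_edC=0$ for both values of $\epsilon$.

We have $d_D(JX)=d(JX)+X\wedge JX'$, and $\xi'-(q+1)\xi=\gamma J\xi/Z$ by \eqref{e:M2}. Therefore the $(e,e^\perp)$-component of \eqref{e:II} gives
\[
\zeta\,(\gamma'+\gamma^2J/Z)\,\xi=O(\rho\,\xi).
\]
Suppose that $\xi\neq0$. Since $|\zeta\gamma^2/Z|\geq|\rho|^2$, we must have $Z\gamma'\sim\pm\mathrm i\varpi\gamma^2$. As $|\gamma'|\leq|k\rho|$, this implies $|k|\geq|\rho|/x>1$. So $q'\sim-k/a$ and $\gamma'\sim-3\rho q'/m$. By \eqref{e:K}, with $w=\epsilon(q+m)+2$, we obtain
\[
y^2\sim f\,w\,Z\zeta^{-2}
\]
for some basic $f$. By \eqref{e:der}, $\partial_\sigma/q'$ does not raise degrees. By \eqref{e:K} and \eqref{e:M2}, both $Z'/(Zq')$ and $\zeta'/(\zeta q')$ have limit $-\epsilon/w$. Taking logarithmic derivatives, we get $6/(3q+m)=2\epsilon/w$. This is false for both values of $\epsilon$, so $\xi=0$.
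\end{proof}

\begin{prop}\label{prop:transH}
If $\Omega$ is Hermitian then $C=0$.
\end{prop}
\begin{proof}
Suppose that $C\neq0$, so that $L\neq0$. Let $E_\pm$ be the eigenspaces of $J$ for $\pm\mathrm i\varpi$, and denote components accordingly. As $C$ and $L$ are real, $C_\pm$ and $L_\pm$ are nonzero. Here $T_{YY}=0$ in \eqref{e:T3}, and \eqref{e:M2} reads
\begin{equation}\label{e:pm}
(\pm\mathrm i\varpi\gamma-Z\chi)X_\pm=\rho C_\pm/m+ZG_\pm .
\end{equation}

Assume first that $x>1$. Then $|\chi-k|\leq1/x$. After changing the sign of $\varpi$ if necessary, \eqref{e:pm} gives $X_-=o(X)$ and $Zk\sim\mathrm i\varpi\gamma$. Hence $G$ has limit $L$. Take $W\in E_-$ and $W'\in E_+$ with $\ip W{W'}=0$. The metric $\varpi h$ is almost K\"ahler, so its covariant derivative along $W$ preserves $E_+$. It follows that
\[
\ip{\nabla_WX}{W'}=\tfrac12X_WL_{W'}+o(X).
\]
Also $X_W\ip{X'-\kappa X}{W'}=X_WL_{W'}+o(X)$. By \eqref{e:hess} the sum of these two expressions is $O(1)$. So $V_WL_{W'}=0$ for all such pairs, where $V\in E_+$ is the leading coefficient of $X$. This is impossible, as $\dim E_\pm\geq2$.

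Assume next that $x\leq1$ and $|k|x^2\leq1$. Then $|\chi|x^2\leq1$, and \eqref{e:pm} shows that $yX$ has limit $\frac{n-4}2L$. Hence $x=1$ and $|\chi|\leq1$, and so
\[
yX=\tfrac{n-4}2L+O(Z/\rho).
\]
As $L$ is closed, $X\wedge dX=O(Z/\rho)$. But $X\wedge dX=-2Z\,X\wedge\Omega$ by \eqref{e:A}, a contradiction.

Finally, assume that $x\leq1$ and $|k|x^2>1$. Then \eqref{e:III} and \eqref{e:coef} give $|k|\,|X_+|\,|X_-|\leq1$. So one of $|X_\pm|$ is less than $x$. Equation \eqref{e:pm} for that component gives $|Z\chi|>|\rho|$. But then \eqref{e:pm} implies $|X_+|=|X_-|$, again a contradiction.
\end{proof}

\section{Three special cases}\label{s:special}

The first two propositions of this section still concern Taylor series.

\begin{prop}\label{prop:herm}
Let $\Omega$ be Hermitian, with $C=0$. Then $\varphi$ is not transcendental. If $n=4$ and $q\neq0,-3$, then $q=-1$.
\end{prop}
\begin{proof}
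Suppose that one of the assertions fails, so that $\gamma\neq0$. Put $\mathsf n=e^\nu$ and $U=X/\mathsf n$. By \eqref{e:M}, $\dot U=\gamma JU$. Hence the plane $\Pi$ spanned by $U$ and $JU$ is basic, and so is $c_0=\ip UU\neq0$. The direction of $U$ is not basic, and $B(U)$ has transcendence degree one over $B$.

Let $\bar R$ be the mean eigenvalue of $R$ on $\Pi^\perp$. Write the restriction of $R-\bar Rh$ to $\Pi$ as $r_0h+R_0$, with $R_0$ trace free. Evaluate \eqref{e:III} on the pairs $(W,JW)$, for unit vectors $W$ in $\Pi$ and in $\Pi^\perp$, and compare. This gives
\begin{equation}\label{e:h1}
(\gamma'+k\gamma)\,\mathsf n^2c_0+2\gamma ar_0=0 .
\end{equation}

For a section $V$ of $\Pi$, the mean of $DV$ over $\Pi^\perp$ is $\ip V{v_1}$, with $v_1\in\Pi$ basic. Apply this to $X$ and to $JX$, using \eqref{e:hess}:
\begin{equation}\label{e:h2}
\lambda+a(\bar R+2\rho\varpi^2)=\ip X{v_1},\qquad\varpi^2Z=\ip{JX}{v_3-v_1}.
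\end{equation}
The basic vector $v_3\in\Pi$ comes from the trace of $\nabla\Omega$ over $\Pi^\perp$. If $n>4$, then $\varpi$ is constant by Lemma \ref{lem:base}(ii), so $h$ is almost K\"ahler and $v_3=0$. Now apply $D$ to $\ip XX=\mathsf n^2c_0$, use \eqref{e:hess} and \eqref{e:h2}, and project to $\Pi$. We obtain, with $v_2$ basic,
\begin{equation}\label{e:h3}
\bigl(k\mathsf nc_0+(a/\mathsf n)r_0+\ip U{v_3}\bigr)U+(a/\mathsf n)R_0U=v_2 .
\end{equation}
If $R_0=0$, the bracket vanishes. If $R_0\neq0$, then
\begin{equation}\label{e:h4}
(a/\mathsf n)\ip{R_0U}{JU}=\ip{v_2}{JU},
\end{equation}
so $a/\mathsf n$ and $k\mathsf n$ belong to $B(U)$.

Let $n>4$, so that $\varphi$ is transcendental. If $R_0=0$, then \eqref{e:h1} and \eqref{e:h3} give $\gamma'=k\gamma$. Equivalently,
\[
q'=-\frac{q(3q+m)(4q+3m+1)}{6q+4m}.
\]
So the rational function $k/a=-q'-q(2q+n)$ of $q$ has a pole at $q=-2m/3$. But $k/a$ is a constant multiple of $\mathsf n^{-2}$, so its logarithmic derivative with respect to $q$ is $-2(q+1)/q'$. This has no pole at $q=-2m/3$, a contradiction.

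If $R_0\neq0$, apply $D$ to the second equation of \eqref{e:h2} and compare with \eqref{e:M}. This shows that $\gamma\in B(U)$. Thus $B(U)$ is stable under $\partial_t$. It contains $Z/\mathsf n$, so it is stable under $\mathsf n\,\partial_\sigma$. It therefore contains
\[
\mathsf n(a/\mathsf n)'-ka=a^2(q^2-m).
\]
Then $q$ and $\rho=-m\gamma/y$ are both algebraic over $B(U)$, contrary to their independence.

Let $n=4$. Then $\gamma=-\rho\,\mathsf n'/\mathsf n$, and \eqref{e:h1} reads $\mathsf n''-\mathsf n'=c_2\mathsf n'/\mathsf n^2$, where $c_2=-r_0/c_0$ is necessarily constant. Hence, for a constant $c_1$,
\[
\mathsf n'=\mathsf n+c_1-c_2/\mathsf n,\qquad\mathsf n/a=\mathsf n'+2\mathsf n .
\]
If $R_0=0$, then \eqref{e:h3} becomes
\begin{equation}\label{e:h5}
\ip U{v_3}=c_0(c_1-c_2\,a/\mathsf n).
\end{equation}
Neither $a/\mathsf n$ nor a nonzero linear function of $U$ is basic, and $c_1=c_2=0$ would mean $q=0$. So, if $R_0=0$, both $c_2$ and $v_3$ are nonzero.

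Whether or not $R_0=0$, the field $\bar B(U,\mathsf n)$ is thus a function field of one variable over $\bar B$. Write $Z=\ip Xv$, as in \eqref{e:h2}, and put $\Gamma=\varpi^{-2}\ip U{Jv}$. Then $\Gamma'=\gamma/\mathsf n$, that is,
\[
d\Gamma=\mp e^{-2\sigma}d\mathsf n,\qquad\text{where}\quad d\sigma=\frac{\mathsf n\,d\mathsf n}{\mathsf n^2+c_1\mathsf n-c_2}.
\]
In particular, $e^{-2\sigma}$ lies in this field. Choose a pole of $\Gamma$. The form $e^{-2\sigma}d\mathsf n$ is regular over $\mathsf n=\infty$ and wherever $d\sigma$ is regular. So our pole lies over a root of $\mathsf n^2+c_1\mathsf n-c_2$. There $\mathsf n/a$ is finite, and it is nonzero if $c_2\neq0$. On the other hand, $U$ has a pole there, with null leading coefficient. As $R_0$ and $v_3$ are real, \eqref{e:h4} forces $a/\mathsf n$ to vanish if $R_0\neq0$, and \eqref{e:h5} forces it to have a pole if $R_0=0$. Both are impossible.
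\end{proof}

For $n=3$ and Lorentzian signature, the next result is due to Treciokas and Ellis \cite{TreEll} and to Coley \cite{Coley}.

\begin{prop}\label{prop:conf}
If $q=0$ then $\mu+\pr=0$.
\end{prop}
\begin{proof}
Here $\rho$ is constant. For $w=e^{-\sigma}$, equations \eqref{e:hess} and \eqref{e:M} become linear:
\[
D_iD_jw=\Lambda h_{ij}-\dot w\,\Omega_{ij}-wS_{ij},\qquad D\dot w=-\rho JDw+\rho wC/m,
\]
where $\Lambda=-w\lambda$ and $S$ is basic. Applying $d_D$ to the second equation shows that $\Lambda+\ddot w/\rho$ is a linear combination of $w$ and $Dw$ with real basic coefficients. By \eqref{e:mu}, $m(\Lambda+\ddot w/\rho)$ differs from $ce^{-r}w^n$ by a basic multiple of $w$.

Suppose that $c\neq0$. Then
\begin{equation}\label{e:w}
w^n=fw+\ip v{Dw},
\end{equation}
with $f$ and $v$ real and basic. Also $v\neq0$, as $w$ is transcendental over $B$. Take an absolute value, trivial on $B$, with $|w|>1$. Then $|Dw|\geq|w|^n$, and the $\partial_t$-derivative of \eqref{e:w} gives $\dot w=O(Dw)$. Applying $D$ to \eqref{e:w} gives
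\[
nw^mDw=\Lambda v+(\text{terms linear over $B$ in $w,\dot w,Dw$}).
\]
Hence $|\Lambda|=|w^mDw|$. Apply $D$ once more and restrict to $v^\perp$:
\[
nm\,w^{m-1}Dw\otimes Dw+nw^m\Lambda\,h=O(\Lambda).
\]
The first term has rank at most one, while $\dim v^\perp\geq2$. This is a contradiction.
\end{proof}

We now return to smooth functions. The following metrics have the form studied by B\'erard-Bergery \cite{Ber} and by Page and Pope \cite{PagPop}.

\begin{exm}\label{exm:contact}
Let $(N^n,h,A)$ be a K-contact manifold. That is, $A$ is a unit Killing field and $\Omega=\frac12dA$ satisfies $T=h-A\otimes A$. Suppose that $R=(m-f)h+fA\otimes A$, with $f$ constant. Let $\sigma(t)$ and $r(t)$, with $\dot\sigma\neq0$ and $\rho=\pm e^{2r}$, solve
\begin{equation}\label{e:ode}
\ddot\sigma=(\dot r+\dot\sigma)\dot\sigma+\rho,\qquad\ddot r+m\ddot\sigma+\dot r^2-m\dot\sigma^2+2\rho=f .
\end{equation}
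Put $g=e^{2\sigma}(h-\rho(dt+A)^2)$. We have $C=RA=mA$, so \eqref{e:T} and \eqref{e:M} hold. Lemma \ref{lem:ricci} gives
\[
\Ric(A,A)+\rho^{-1}\Ric_{tt}=R(A,A)-m=0,
\]
where $A$ is lifted horizontally. Thus $g$ is Einstein, and the projection to $N$ is barotropic.
\end{exm}

\begin{prop}\label{prop:aligned}
Suppose that $\varphi$ is aligned and that $q$ is nowhere zero. Then, locally, either $\varphi$ is as in Example \ref{exm:contact}, after rescaling $h$ and $\theta$ by constants, or $n=3$, $g$ is Riemannian and $\varphi$ is a harmonic morphism from $(M,g)$ to an Einstein--Weyl space.
\end{prop}
\begin{proof}
We have $A=\upsilon e$. Restricting $dA=2\Omega$ to $e^\perp$ shows that $\upsilon$ is basic. By \eqref{e:A}, $Z$ is a function of $\sigma$. So $\theta=dt+A$, where $\sigma=\sigma(t)$. Now \eqref{e:M} reads $m(\ddot\sigma-\dot\nu\dot\sigma)A=\rho C$, so $C$ is a constant multiple of $A$. Since $\ip CA=m\varpi^2$, we may rescale $h$ so that
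\[
C=mA,\qquad T=\ip AAh-A\otimes A .
\]
Then the first equation of \eqref{e:ode} holds, and $\dv A=0$. Define $f(t)$ by the second equation of \eqref{e:ode}, and let $\Sigma$ be the symmetric part of $\nabla A$. Equation \eqref{e:T} becomes
\begin{equation}\label{e:al}
fA_Y^2-\dot\psi\,\Sigma_{YY}=R_{YY}.
\end{equation}
Note that $\nabla\ip AA=2\Sigma A$. If $\Sigma=0$, then $A$ is a Killing field of constant length, $RA=mA$ and $f$ is constant. This is Example \ref{exm:contact}.

Suppose that $\Sigma\neq0$. If $\ddot\psi\neq0$ for some $t$, then the $t$-derivative of \eqref{e:al} shows that $\Sigma$ is a multiple of the trace free part of $A\otimes A$. So $\nabla\ip AA$ is a closed multiple of $A$. It therefore vanishes, which gives $\Sigma=0$. Hence $\ddot\psi=0$, and then $\dot f=0$. By \eqref{e:ode}, this means $m\dot\nu\ddot\sigma=2\rho\dot r$, that is,
\begin{equation}\label{e:al2}
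\rho\bigl((2-m)\dot\nu-2Z\bigr)=mZ\dot\nu^2,\qquad\text{where}\quad\dot\nu=\dot\psi-(m-1)Z .
\end{equation}
As $q\neq0$, the function $Z$ is not constant, by \eqref{e:ode}. Where $\dot Z\neq0$ we have $d\rho/dZ=m\dot\nu$. So $\rho$ is a quadratic polynomial in $Z$ with leading coefficient $-m(m-1)/2$. The coefficient of $Z^3$ in \eqref{e:al2} gives $m^2-m-2=0$. Thus $n=3$ and $\rho=-\dot\nu^2$, so $g$ is Riemannian and $f=-\dot\psi^2$.

Now \eqref{e:al} is the Einstein--Weyl equation for the Weyl connection on $N$ whose Lee form with respect to $h$ is $-\dot\psi A=D\psi$. By the fundamental equation \cite[\S2]{LouPan}, $\varphi$ is a harmonic morphism to this Weyl space.
\end{proof}

\section{The classification}\label{s:main}

We no longer assume that $Z$ and $\Omega$ are nonzero.

\begin{thm}\label{thm:main}
Let $\varphi:(M^{n+1},g)\to(N^n,h)$, $n\geq3$, be a perfect barotropic submersion, with $g$ Riemannian or Lorentzian. Suppose that either $\Ric$ is nowhere zero, or $\nu'$ is a constant different from $\frac13\bigl(4-n\pm\sqrt{(n-1)(n+2)}\,\bigr)$.

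Then each point of a dense open subset of $M$ has a neighbourhood on which one of the following holds:

{\rm (i)} $\H$ is integrable.

{\rm (ii)} $\sigma$ is basic and the fibres are generated by a Killing field.

{\rm (iii)} $g$ is Einstein, $\nu'=1$ and the fibres are generated by a conformal vector field.

{\rm (iv)} $n$ is odd, $g$ is Einstein and $\varphi$ is as in Example \ref{exm:contact}, up to constant factors.

{\rm (v)} $n=3$, $g$ is Riemannian and $\varphi$ is a harmonic morphism from $(M,g)$ to an Einstein--Weyl space.

{\rm (vi)} $n=4$, $g$ is not Einstein, the fibres are geodesics, $\pr$ is constant and $\Omega$ is self-dual for a suitable orientation.
\end{thm}
\begin{proof}
On an open set where $\Omega=0$ we have (i). On an open set where $Z=0$, the field $\partial_t$ preserves \eqref{e:g}, and we have (ii). So we may assume that $Z$ and $\Omega$ are nowhere zero. On an open set where $q=0$, the field $\partial_t$ is conformal and Proposition \ref{prop:conf} gives (iii). So we may assume that $q$ is nowhere zero as well.

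The hypothesis of the theorem gives \eqref{e:hyp}. Consider the Taylor series at any point, and suppose that they are not aligned. By Propositions \ref{prop:trans}, \ref{prop:transH} and \ref{prop:herm}, they are not transcendental. So they are tame, by Proposition \ref{prop:alg}. By Proposition \ref{prop:tame}, $n=4$, $\Omega$ is Hermitian and $q$ has limit $-1$. As $C=0$, by Lemma \ref{lem:base}(ii), Proposition \ref{prop:herm} gives $q=-1$.

Thus, at each point, either $\varphi$ is aligned, or $n=4$, $\Omega$ is Hermitian and $\nu'=0$. These two conditions are closed, so the union of the interiors of the sets they define is dense. On the first interior, Proposition \ref{prop:aligned} gives (iv) or (v).

On the second, $\nu$ and $\pr$ are locally constant, and $T=\varpi^2h$ says that $\Omega$ is self-dual or anti-self-dual. Also $DZ=0$ by \eqref{e:M}, so $Z$ is locally constant by \eqref{e:comm}. Then $\Ric_{tt}=\rho^2\trace T$ plus a constant. This varies along the fibres, whereas $g_{tt}$ does not. So $g$ is not Einstein, and (vi) holds.
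\end{proof}

\begin{rem}
In case (v), if $g$ is Einstein then $\varphi$ is twistorial, by \cite[Corollary 6.2]{LouPan}. We do not examine case (vi) further. Assumption \eqref{e:hyp} was used only to obtain the condition on $s_0$ in Proposition \ref{prop:alg}. We have not been able to remove it for Ricci-flat metrics.
\end{rem}

From Example \ref{exm:baro}(3) and Theorem \ref{thm:main} we obtain the following.

\begin{cor}\label{cor:fluid}
Consider a shear-free perfect fluid solution of Einstein's equations, in any dimension at least four, with any cosmological constant and any smooth equation of state $\pr=\pr(\mu)$ such that $\mu+\pr\neq0$.

If the dimension is not five, then at each point the expansion or the vorticity vanishes. In dimension five, on the open set where neither vanishes, the pressure is locally constant and the vorticity is self-dual or anti-self-dual.
\end{cor}
\begin{proof}
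The cosmological constant can be absorbed in $\mu$ and $\pr$. As $\mu+\pr\neq0$, the Ricci tensor is nowhere zero and $g$ is nowhere Einstein. So (vi) is the only alternative available where $Z$ and $\Omega$ are nonzero. Its conditions pass from a dense subset to the whole of this open set, by continuity.
\end{proof}

For $p=2$ and $n\geq4$, the next result is the dichotomy of \cite{Bry} and \cite{PanWoo}.

\begin{cor}\label{cor:pharm}
Let $\varphi:(M^{n+1},g)\to(N^n,h)$, $n\geq4$, be a submersive $p$-harmonic morphism from a Riemannian Einstein manifold. If $g$ is Ricci-flat, suppose that $3p\neq2n+4\pm\sqrt{(n-1)(n+2)}$. Then, locally on a dense open set, one of the following holds:

{\rm (i)} $\H$ is integrable.

{\rm (ii)} The fibres are generated by a Killing field.

{\rm (iii)} $p=n+1$ and the fibres are generated by a conformal vector field.

{\rm (iv)} $n$ is odd, $p=n+2$ or $p=\frac12(n+1)$, and, up to a homothety, $(N,h,A)$ is a K-contact Einstein manifold and
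\begin{equation}\label{e:final}
g=\ell^2h+(d\ell+c\,\ell^{\,p-n}A)^2,
\end{equation}
where $1/\ell$ is the dilation and $c\neq0$ is a constant.

Conversely, for these two values of $p$, \eqref{e:final} is Einstein and its projection to $N$ is a $p$-harmonic morphism.
\end{cor}
\begin{proof}
Here $q=p-n-1$ is constant, and we only need to solve \eqref{e:ode} with $q\neq0$. The first equation gives $Z^2=-\rho+c_1e^{2\nu}$, with $c_1$ constant. The second then reads
\[
f=-(q-1)(2q+n+1)\rho+c_1q(2q+n)e^{2\nu}.
\]
This is constant if and only if $q=1$ or $q=-(n+1)/2$, and $c_1=0$. In that case $f=0$ and $\rho=-Z^2$, which gives \eqref{e:final} with $\ell=e^\sigma$.
\end{proof}

\begin{exm}
Completing the square, \eqref{e:final} becomes
\[
g=F^{-1}d\ell^2+\ell^2F\tilde A^2+\ell^2(h-A^2),\qquad F=1+c^2\ell^{\,2(p-n-1)},
\]
where $\tilde A-A$ is a closed form in $\ell$.

1) If $p=n+2$ and $N$ is the round sphere, then $g$ is the complex hyperbolic metric on the complement of a point.

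2) If $p=\frac12(n+1)$ and $N$ is Sasaki--Einstein, then $g$ is a Ricci-flat K\"ahler metric of Calabi's form \cite{Cal}. The converse part of Corollary \ref{cor:pharm} also holds for $n=3$. There $p=2$, and for $N=S^3$ we recover a harmonic morphism of the third type of \cite{Pan}.
\end{exm}

\end{document}
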